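\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\lm{{\lambda/\mu}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\ini{\operatorname{in}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\ET{\operatorname{ET}}

\title[Hilbert series of symmetric ladder determinantal rings]{Hilbert series of symmetric ladder determinantal rings and lattice paths with free endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conca and Herzog wrote the Hilbert series of a generic determinantal ring as a determinant, and Krattenthaler and Rubey did the same for one-sided ladders. Both formulas count non-intersecting lattice paths by their turns. For a symmetric matrix the paths have free endpoints, and the Pfaffian of Okada and Stembridge, which handles free endpoints, does not keep track of turns.

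In this paper we give a Pfaffian formula for the multigraded Hilbert series of every symmetric ladder determinantal ring. The ladder may be two-sided and the minors may have mixed sizes. The formula comes from a Pfaffian that counts non-intersecting paths with free endpoints by turns in an arbitrary shifted skew shape. As applications, we compute the $h$-polynomials of these rings with polynomially many operations and find the joint distribution of half-space longest chains above an arbitrary initial shape.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical formula, due in this form to Conca and Herzog \cite{CH}, says that the ring defined by the $(k+1)$-minors of a generic $m\times n$ matrix has Hilbert series
\begin{equation}\label{eq:CH}
\frac{1}{q^{\binom k2}(1-q)^{k(m+n-k)}}\,
\det\left(\sum_{l\ge0}\binom{m-i}{l}\binom{n-j}{l}q^l\right)_{i,j=1}^k .
\end{equation}
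Terms that are not explained here are defined in Section~\ref{sec:prelim}.

Up to the power of $1-q$, the series \eqref{eq:CH} counts families of $k$ non-intersecting lattice paths by their number of turns. Krattenthaler \cite{Kra} found a determinant for such families with general fixed endpoints. Krattenthaler and Rubey \cite{KR} extended it to obtain the Hilbert series of one-sided ladder determinantal rings. For two-sided ladders in a generic matrix, see Ghorpade \cite{Gho} and the $K$-theoretic determinant of Anderson, Chen and Tarasca \cite{ACT}. Paths weighted by turns also form the five-vertex model, for which determinants with fixed boundary conditions are given in \cite{MS,GKWZ}.

Ladders in a generic \emph{symmetric} matrix were introduced by Conca \cite{Con2}, and Gorla \cite{Gor} allowed minors of mixed sizes. Such a ladder is a shifted skew shape $\lm$. The sizes of the minors are recorded by a rank sequence $r$, and we write $R(\lm,r)$ for the resulting ring. Gr\"obner bases for these rings are known \cite{Con1,Con2,GMN}. When $\mu=\emptyset$, the ring defines a vexillary degeneracy locus, and its $K$-class is given by a Pfaffian of Anderson \cite{And}, which extends that of Hudson, Ikeda, Matsumura and Naruse \cite{HIMN}. Beyond this case there are formulas that sum over pipe dreams \cite{EFRW}, but as far as we know no analog of \eqref{eq:CH} has been found. Our main result provides one.

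\begin{thm}\label{thm:main}
Let $\lm$ be a shifted skew shape with rank sequence $r$, and let $A(\lm,r)$ be the skew-symmetric matrix defined in Section~\ref{sec:matrix}. Over any field, the multigraded Hilbert series of $R(\lm,r)$ is
\[
\Hilb(R(\lm,r);x_1,x_2,\dots)=\Pf A(\lm,r).
\]
\end{thm}

The entries of $A(\lm,r)$ are explicit sums of residues of Laurent polynomials divided by a fixed product. The Laurent polynomials are produced by elementary division steps along the two borders of $\lm$. The order of the matrix is at most $\lambda_1+1$. If $r$ is weakly decreasing, the order is $r_0$ or $r_0+1$, so that it depends only on the rank, as in \eqref{eq:CH}.

Theorem~\ref{thm:main} is deduced from the following result on lattice paths. Here $C(P)$ is the set of cells covered by a path system $P$, $\operatorname{T}(P)$ is its set of turns, and $\ET(P)$ is its set of essential turns.

\begin{thm}\label{thm:paths}
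We have
\begin{align}
\sum_{P}\ \prod_{(i,j)\in \ET(P)}x_ix_j\prod_{(i,j)\in C(P)}\frac1{1-x_ix_j}&=\Pf A(\lm,r),\label{eq:ess}\\
\sum_{P}\ \prod_{(i,j)\in \operatorname{T}(P)}x_ix_j\prod_{(i,j)\in C(P)}\frac1{1-x_ix_j}&=\Pf A^\circ(\lm,r),\label{eq:all}
\end{align}
where both sums are over all path systems $P$ of type $(\lm,r)$, and $A^\circ(\lm,r)$ is a variant of $A(\lm,r)$ also defined in Section~\ref{sec:matrix}.
\end{thm}

Non-intersecting paths with free endpoints are usually counted by the Pfaffian of Okada \cite{Oka} and Stembridge \cite{Ste}. There are two obstacles to using it here. First, in the determinants for turns, the column attached to an endpoint depends on which path ends there. A sum over endpoints is therefore not a sum over the maximal minors of one matrix. Second, in a two-sided ladder some turns are forced by the northwest border and must not be counted, and these come in stacks involving any number of paths.

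We attach a Laurent polynomial to each position of each path and work with the wedge product of these polynomials. As in \cite{Kra,Sch,MS}, the index of the path enters as a shift, here a power of the variable. We overcome the first obstacle with a skew-symmetric form that factors on all final positions. We overcome the second with a single projection that removes a whole stack of forced turns.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:matrix} defines the two matrices. In Section~\ref{sec:hilb} we identify the Hilbert series with the left-hand side of \eqref{eq:ess}. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and \ref{thm:paths}. Section~\ref{sec:app} contains the applications and an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shifted skew shapes and rank sequences}

A \emph{cell} is a pair $(i,j)$ of integers with $1\le i\le j$, drawn in row $i$ and column $j$. It lies on \emph{diagonal} $j-i$. We order cells componentwise and put $(i,j)^-=(i-1,j-1)$. A \emph{chain} is a set of cells $(i_1,j_1),\dots,(i_l,j_l)$ with $i_1<\dots<i_l$ and $j_1<\dots<j_l$. It is \emph{bounded by} $p$ if $(i_l,j_l)\le p$.

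We identify a strict partition $\lambda$ with its shifted diagram $\{(i,j):i\le j<i+\lambda_i\}$. These diagrams are exactly the finite order ideals of cells. Throughout the paper we fix strict partitions $\mu\subseteq\lambda$ and put $D=\lambda_1$. For $0\le d\le D$, let
\[
\alpha_d=1+\#\{i:\mu_i>d\},\qquad \beta_d=\#\{i:\lambda_i>d\},\qquad m_d=\beta_d-\alpha_d+1 .
\]
The $m_d$ cells of $\lm$ on diagonal $d$ lie in the rows $\alpha_d,\dots,\beta_d$. The differences $\alpha_d-\alpha_{d+1}$ and $\beta_d-\beta_{d+1}$ belong to $\{0,1\}$. The cells $b_d=(\beta_d,\beta_d+d)$, for $0\le d<D$, form the southeast border of $\lambda$.

A \emph{rank sequence} is a sequence of integers $r=(r_0,\dots,r_D)$ such that
\begin{equation}\label{eq:rank}
0\le r_d\le m_d\qquad\text{and}\qquad(\beta_d-\beta_{d+1})-(r_d-r_{d+1})\in\{0,1\}.
\end{equation}
In particular, $r_D=0$.

\subsection{Symmetric ladder determinantal rings}

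Let $K$ be a field and $X=(X_{ij})$ a generic symmetric matrix. For a cell $p=(i,j)$, we write $X_p=X_{ij}=X_{ji}$, and $X[p]$ denotes the submatrix formed by the first $i$ rows and the first $j$ columns. Let $I(\lm,r)$ be the ideal generated, for $0\le d<D$, by those $(r_d+1)$-minors of $X[b_d]$ all of whose entries are variables $X_p$ with $p\in\lm$. The \emph{symmetric ladder determinantal ring} is
\[
R(\lm,r)=K[X_p:p\in\lm]/I(\lm,r).
\]
It is multigraded by giving $X_{ij}$ the weight $x_ix_j$. For $p=(i,j)$ we abbreviate
\[
y_p=x_ix_j,\qquad w_p=1/(1-y_p).
\]

The conditions \eqref{eq:rank} lose no generality. If an $l$-minor of $X[b_d]$ has all its entries in $\lm$, then its first entry is a cell $\le b_d-(l-1,l-1)$, and hence $l\le m_d$. Moreover, $X[b_d]$ and $X[b_{d+1}]$ differ by one row or one column. By Laplace expansion, any assignment of ranks to the border cells can therefore be lowered until \eqref{eq:rank} holds, without changing the ideal. For example, the ideal of all $t$-minors in $\lm$ corresponds to $r_d=\min(m_d,t-1)$.

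\subsection{Path systems and turns}

A \emph{path system} of type $(\lm,r)$ is an array $P=(i_{d,n})$, indexed by $0\le d\le D$ and $0\le n<r_d$, with the following properties.
\begin{itemize}
\item[(P1)] $\alpha_d\le i_{d,0}<i_{d,1}<\dots<i_{d,r_d-1}\le\beta_d$.
\item[(P2)] $i_{d,n}-i_{d+1,n}\in\{0,1\}$ whenever both terms are defined.
\item[(P3)] If $r_d>r_{d+1}$, then $i_{d,r_d-1}=\beta_d$. If $r_d<r_{d+1}$, then $i_{d+1,r_{d+1}-1}=\beta_{d+1}$.
\end{itemize}
We think of $i_{d,n}$ as the row in which the particle of \emph{level} $n$ meets diagonal $d$. As $d$ decreases, a particle makes a \emph{left step} if its row stays the same and a \emph{down step} otherwise. Thus $P$ is a family of non-intersecting paths in $\lm$. They start at prescribed cells of the southeast border. Each of them ends either at a prescribed cell of that border or anywhere on the main diagonal. Let $C(P)$ be the set of all cells $(i_{d,n},i_{d,n}+d)$.

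The cell $(i_{d,n},i_{d,n}+d)$ is a \emph{turn} if the particle reaches it by a down step, and either leaves it by a left step or $d=0$. The turn is \emph{essential} if $i_{d,n}>\alpha_d+n$. In other words, a turn is not essential when the particles of levels $0,\dots,n$ are packed against $\mu$.

\subsection{Pfaffians and exterior powers}

Let $\LL$ be a vector space with a skew-symmetric form $\omega$. The rule $v_1\wedge\dots\wedge v_{2l}\mapsto\Pf(\omega(v_a,v_b))$ defines a linear functional $\Pf_\omega$ on the even part of the exterior algebra of $\LL$. We consider three kinds of operations on the exterior algebra.
\begin{itemize}
\item The \emph{entry} of $v\in\LL$ sends $\xi$ to $\xi\wedge v$.
\item The \emph{exit} along a linear functional $\varphi$ sends $v_1\wedge\dots\wedge v_l$ to
\[
\sum_{a=1}^l(-1)^{l-a}\varphi(v_a)\,v_1\wedge\dots\wedge v_{a-1}\wedge v_{a+1}\wedge\dots\wedge v_l .
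\]
\item A linear map $\LL\to\LL$ acts on every factor of a wedge product.
\end{itemize}

The next lemma is a form of Wick's formula.

\begin{lem}\label{lem:wick}
Let $\xi$ be obtained from $1$ by a sequence of such operations, with an even total number of entries and exits. Follow each entering vector through all later linear maps. Define a skew-symmetric matrix $A$, indexed by the entries and exits in their order of occurrence, as follows for $e<e'$.
\begin{itemize}
\item If both are entries, $A_{ee'}$ is the value of $\omega$ on the two final vectors.
\item If $e$ is an entry and $e'$ is the exit along $\varphi$, then $A_{ee'}$ is the value of $\varphi$ on the vector of $e$ at the time of $e'$.
\item If $e$ is an exit, $A_{ee'}=0$.
\end{itemize}
Then $\Pf_\omega(\xi)=\Pf A$.
\end{lem}

\begin{proof}
Without exits this is the definition of $\Pf_\omega$. Otherwise, suppose that the first exit is preceded by $l$ entries. The expansion of $\Pf A$ along the index $l+1$ is
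\[
\sum_{a=1}^l(-1)^{l-a}A_{a,l+1}\Pf A^{(a)},
\]
where $A^{(a)}$ omits the indices $a$ and $l+1$. This matches the definition of an exit, and the lemma follows by induction on the number of exits.
\end{proof}

We also need the identity
\begin{equation}\label{eq:pq}
\Pf(s_at_b)_{1\le a<b\le 2l}=s_1t_2s_3t_4\cdots s_{2l-1}t_{2l}.
\end{equation}
To see it, subtract $s_1/s_2$ times the second row and column from the first. The first row becomes $(0,s_1t_2,0,\dots,0)$, and induction applies.

\section{Laurent polynomials and the matrix $A(\lm,r)$}\label{sec:matrix}

From now on, $\FF=\mathbb{Q}(x_1,\dots,x_D)$ and $\LL=\FF[z,z^{-1}]$.

\subsection{A skew-symmetric form}

For $f,g\in\LL$, let
\[
\hat f(z)=\frac{f(z)}{\prod_{s=\alpha_0}^{\beta_0}(1-x_s/z)},\qquad
E(f)=\frac{\hat f(1)+\hat f(-1)}2,\qquad O(f)=\frac{\hat f(1)-\hat f(-1)}2,
\]
and
\begin{equation}\label{eq:omega}
\omega(f,g)=E(f)O(g)-\sum_{z_0}\Res_{z=z_0}\frac{\hat f(z)\,\hat g(1/z)}{1-z^2}.
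\end{equation}
The sum is over $z_0=0$ and $z_0=1/x_s$ for $\alpha_0\le s\le\beta_0$.

\begin{lem}\label{lem:skew}
The form $\omega$ is skew-symmetric. If $f$ and $g$ are powers of $z$, then the rational function $\omega(f,g)$ has poles only along $x_s=0$ and $x_sx_t=1$.
\end{lem}

\begin{proof}
By bilinearity we may assume that $f$ and $g$ are powers of $z$. Take the $x_s$ to be complex numbers with $|x_s|>1$, and expand $\hat f=\sum f_lz^l$ and $\hat g=\sum g_lz^l$ near the unit circle. Then $E(f)$ is the sum of the $f_l$ with $l$ even, and $O(g)$ is the sum of the $g_l$ with $l$ odd.

The sum of residues in \eqref{eq:omega} is an integral over a circle of radius slightly less than $1$. It equals the sum of $f_lg_{l'}$ over all $l<l'$ with $l'-l$ odd. Hence
\[
\omega(f,g)=\sum_{\substack{l>l'\\ l\text{ even},\ l'\text{ odd}}}(f_lg_{l'}-g_lf_{l'}),
\]
which is skew-symmetric. The only other poles that \eqref{eq:omega} could have are along $x_s=x_t$. They do not occur, because the integral is analytic wherever all $|x_s|>1$.
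\end{proof}

\subsection{The definition of the matrices}

For $0\le d<D$, put $a=\alpha_{d+1}$, $b=\beta_{d+1}$ and $c=b+d+1$, and define
\[
\Phi_d=z^{r_{d+1}}\prod_{s=a}^{b}(1-x_s/z),\qquad
\varphi_d(f)=\frac{f(1/x_c)}{x_c\,\Phi_d(1/x_c)},\qquad
B_df=\frac{f-\varphi_d(f)\,x_c\Phi_d}{1-zx_c}.
\]
If $\alpha_d=a+1$, we also define
\[
\Psi_d=\prod_{t=a+d+1}^{\beta_d+d}(1-zx_t),\qquad
U_df=\frac{f-\dfrac{f(x_a)}{\Psi_d(x_a)}\Psi_d}{1-x_a/z},\qquad
V_df=f-\frac{[z^{m_d}]f}{[z^{m_d}]\Psi_d}\Psi_d .
\]
Here $\Psi_d$ has degree $m_d$. The divisions in $B_d$ and $U_d$ are exact, so $B_d$, $U_d$ and $V_d$ are linear maps $\LL\to\LL$.

\emph{Step $d$} consists of the following operations, in this order.
\begin{enumerate}
\item If $r_d=r_{d+1}+1$, perform the entry of $\Phi_d$.
\item If $r_d=r_{d+1}-1$, perform the exit along $\varphi_d$.
\item If $\beta_d=\beta_{d+1}$, apply $B_d$.
\item If $\alpha_d=\alpha_{d+1}+1$, apply $U_d$ and then $V_d$.
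\end{enumerate}
Perform the steps $D-1,D-2,\dots,0$. If $r_0$ is odd, finish with the exit along $E$. We define $A(\lm,r)$ to be the matrix that Lemma~\ref{lem:wick} attaches to this sequence of operations and the form \eqref{eq:omega}. The matrix $A^\circ(\lm,r)$ is defined in the same way with all the maps $V_d$ left out.

For instance, suppose that $r$ is weakly decreasing and $k=r_0$ is even. Then there are no exits, and
\[
A(\lm,r)=(\omega(f_a,f_b))_{a,b=1}^k,
\]
where $f_1,\dots,f_k$ are the final images of the $k$ entering polynomials.

\section{Hilbert series and essential turns}\label{sec:hilb}

We call a set $S\subseteq\lm$ \emph{admissible} if, for every $d<D$, it contains no chain of length $r_d+1$ bounded by $b_d$. In this section we show that the admissible sets are the supports of the standard monomials, and we sort them by path systems.

\subsection{The initial ideal}

A \emph{diagonal order} is a lexicographic term order in which $X_p>X_{p'}$ whenever $p>p'$. We identify a chain with the product of its variables.

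Consider the minor with the rows and columns of a chain $p_1<\dots<p_l$. Every entry of this minor is a variable $X_p$ with $p_1\le p\le p_l$, and $X_{p_l}$ occurs exactly once. By induction, the leading term of the minor in any diagonal order is the chain. If the chain lies in $\lm$, then so do all entries of the minor.

We use the following theorem of Conca.

\begin{thm}[\cite{Con1}]\label{thm:conca}
Over any field, the ideal of $t$-minors of a generic symmetric $N\times N$ matrix has an initial ideal generated by all chains of length $t$ with cells $(i,j)$, $1\le i\le j\le N$.
\end{thm}

The next proposition is known \cite{Con2,GMN}. To have it in exactly our conventions, we derive it from Theorem~\ref{thm:conca}, using the link and deletion argument of \cite{KMY} and the restriction argument of \cite{Nar}.

\begin{prop}\label{prop:initial}
For any diagonal order, $\ini I(\lm,r)$ is generated by the chains in $\lm$ of length $r_d+1$ bounded by $b_d$, for $0\le d<D$.
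\end{prop}

\begin{proof}
Let $k=\max_d r_d$ and $N=D+k$. For $1\le i\le j\le N$, put
\[
H(i,j)=\min\Bigl(i,\ k,\ \min_{0\le d<D}\bigl(r_d+\max(0,\,i-\beta_d,\,j-\beta_d-d)\bigr)\Bigr),
\]
and let $H=0$ on row $0$. Then $H$ is order-preserving, $H(p)-H(p^-)\in\{0,1\}$, and $H(i,N)=\min(i,k)$. By \eqref{eq:rank}, we have $H(b_d)=r_d$.

For an order ideal $\Gamma$ of cells in the first $N$ columns, let $\partial\Gamma$ be the set of $p\in\Gamma$ with $p+(1,1)\notin\Gamma$. Let $I_\Gamma$ be generated by the $(H(p)+1)$-minors of $X[p]$ for $p\in\partial\Gamma$. Let $J_\Gamma$ be generated by the chains of length $H(p)+1$ bounded by $p$, for $p\in\partial\Gamma$. We have $J_\Gamma\subseteq\ini I_\Gamma$ for every diagonal order. Equality is equivalent to the equality of the Hilbert functions of $I_\Gamma$ and $J_\Gamma$, so it does not depend on the diagonal order. By Theorem~\ref{thm:conca}, equality holds when $\Gamma$ consists of all cells in the first $N$ columns.

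Suppose that equality holds for $\Gamma$. Let $p=(i,j)$ be maximal in $\Gamma$, and let $\Gamma'=\Gamma\setminus\{p\}$. Then $\partial\Gamma'$ is obtained from $\partial\Gamma$ by replacing $p$ with $p^-$, or by deleting $p$ if $i=1$. Choose a diagonal order in which $X_p$ is the largest variable, and let $0\ne f\in I_{\Gamma'}$. We show that $\ini f\in J_{\Gamma'}$.
\begin{description}
\item[Case 1] $H(p^-)=H(p)$. Then $f\in I_\Gamma$, so $\ini f$ is divisible by a generating chain of $J_\Gamma$ that avoids $p$. If this chain comes from a cell of $\partial\Gamma$ other than $p$, it lies in $J_{\Gamma'}$. Otherwise it is bounded by $(i-1,j)$ or by $(i,j-1)$. This cell is in $\partial\Gamma'$, and its value of $H$ is at most $H(p)$. So the chain again lies in $J_{\Gamma'}$.
\item[Case 2] $H(p^-)=H(p)-1$. Bordering an $H(p)$-minor $g$ of $X[p^-]$ by row $i$ and column $j$ gives an element $X_pg+g'$ of $I_\Gamma$, where $g'$ is free of $X_p$. The other generators of $I_{\Gamma'}$ lie in $I_\Gamma$. Hence $X_pf+f'\in I_\Gamma$ for some $f'$ free of $X_p$. Thus $X_p\ini f$ is divisible by a generating chain of $J_\Gamma$. If this chain comes from a cell other than $p$, it avoids $p$ and lies in $J_{\Gamma'}$. Otherwise, deleting its last cell leaves a chain of length $H(p^-)+1$ that is bounded by $p^-$ and divides $\ini f$.
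\end{description}

Removing cells one at a time, we obtain $\ini I_\lambda=J_\lambda$. Since $I(\lm,r)\subseteq I_\lambda$, every monomial of $\ini I(\lm,r)$ is divisible by one of the stated chains. Conversely, each of these chains is the leading term of a generator of $I(\lm,r)$.
\end{proof}

\subsection{Sorting admissible sets by path systems}

The next two lemmas adapt the usual decomposition by turns \cite{CH,KR} to our setting.

\begin{lem}\label{lem:cover}
A set $S\subseteq\lm$ is admissible if and only if $S\subseteq C(P)$ for some path system $P$.
\end{lem}

\begin{proof}
To an array satisfying (P1), attach the function $H(i,i+d)=\#\{n:i_{d,n}\le i\}$ on $\lambda$, with $H=0$ on row $0$. This identifies such arrays with the functions $H$ that vanish on $\mu$ and satisfy
\[
H(b_d)=r_d,\qquad H(p)-H(p^-)\in\{0,1\}.
\]
The cells of the array are those with $H(p)=H(p^-)+1$.

The inequalities $H(i,i+d)\le H(i,i+d+1)$ within $\lambda$ say that no particle moves up, and that a new particle appears at $b_d$. The inequalities $H(i-1,i+d)\le H(i,i+d)$ say that no particle moves down by more than one row, and that a disappearing particle is at $b_{d+1}$. Hence (P2) and (P3) hold if and only if $H$ is order-preserving.

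If $S\subseteq C(P)$, then $H$ is positive and strictly increasing along every chain in $S$. So $S$ is admissible.

Conversely, let $S$ be admissible, and let $G(p)$ be the largest length of a chain in $S$ bounded by $p$. Then $G$ is order-preserving, vanishes on $\mu$, and satisfies $G(b_d)\le r_d$. The difference $G(p)-G(p^-)$ is $0$ or $1$, and it is $1$ for $p\in S$. By \eqref{eq:rank}, the array $i_{d,n}=\beta_d-r_d+1+n$ is a path system. Its function $H_0$ satisfies $H_0(p)=H_0(p^-)+1$ whenever $H_0(p^-)>0$. Therefore $H=\max(G,H_0)$ is the function of a path system, and $H(p)=H(p^-)+1$ for all $p\in S$.
\end{proof}

\begin{lem}\label{lem:unique}
For every admissible set $S$, there is exactly one path system $P$ with $\ET(P)\subseteq S\subseteq C(P)$.
\end{lem}

\begin{proof}
Among the path systems covering $S$, choose one with $\sum i_{d,n}$ minimal. Suppose that it has an essential turn $p\notin S$, at level $n$ on diagonal $d$. Let $n'\le n$ be minimal such that the levels $n',\dots,n$ occupy consecutive rows on diagonal $d$. By (P1) and (P2), all these particles have turns on diagonal $d$. We also have $i_{d,n'}>\alpha_d$, because $p$ is essential. Decreasing $i_{d,n'},\dots,i_{d,n}$ by one therefore gives a path system, and the only cell lost is $p$. This contradicts minimality and proves existence.

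For uniqueness, let $\ET(P)\subseteq S\subseteq C(P')$. It is enough to show that $i_{d,n}\le i'_{d,n}$ for all $d$ and $n$. If not, take the largest $n$ for which this fails. Take a maximal interval of diagonals on which $i_{d,n}>i'_{d,n}$.

By (P3), the particle of level $n$ neither appears nor disappears on this interval. In $P$, it enters the interval by a down step. Unless the interval contains $0$, it leaves the interval by a left step. So it has a turn $p$ on some diagonal $d$ of the interval. This turn is essential, since $i_{d,n}>i'_{d,n}\ge\alpha_d+n$. Thus $p\in C(P')$, which means that $i_{d,n}=i'_{d,l}$ for some $l>n$. But then $i_{d,l}>i'_{d,l}$, contrary to the choice of $n$.
\end{proof}

\begin{prop}\label{prop:hilb}
The multigraded Hilbert series of $R(\lm,r)$ is the left-hand side of \eqref{eq:ess}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:initial}, the Hilbert series is the sum of $\prod_{p\in S}y_pw_p$ over all admissible sets $S$. By Lemmas~\ref{lem:cover} and \ref{lem:unique}, these sets are partitioned into the intervals $[\ET(P),C(P)]$. Summing over each interval with $1+y_pw_p=w_p$ gives the result.
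\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:paths}}\label{sec:proof}

By Proposition~\ref{prop:hilb}, it remains to prove Theorem~\ref{thm:paths}. In Section~\ref{sec:vectors} we assign a Laurent polynomial to each state of a particle. In Section~\ref{sec:stack} we show that $V_d$ removes the turns that are not essential. In Section~\ref{sec:step} we show that step $d$ advances all path systems by one diagonal. In Section~\ref{sec:end} we sum over the free endpoints.

\subsection{The polynomial of a particle}\label{sec:vectors}

Fix a first row $a$ and a last column $c$. For $i\ge a$, $j\le c$, $n\ge0$ and $\epsilon\in\{0,1\}$, let
\[
v^{a,c}_{n,\epsilon}(i,j)=x_j^{\epsilon}\,z^{n+\epsilon}\prod_{s=a}^{i-1}(1-x_s/z)\prod_{t=j+1}^{c}(1-zx_t).
\]
We regard this as the polynomial of a particle of level $n$ at $(i,j)$ with \emph{flag} $\epsilon$. We drop $a$ and $c$ when they are clear.

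\begin{lem}\label{lem:local}
For $p=(i,j)$ with $i<j$, we have
\begin{equation}\label{eq:move}
v_{n,\epsilon}(i,j)=w_p\bigl(y_p^{\epsilon}\,v_{n,0}(i,j-1)+v_{n,1}(i+1,j)\bigr).
\end{equation}
For every cell $(i,j)$, we have
\begin{equation}\label{eq:collide}
v_{n,1}(i,j)=x_j\,v_{n+1,0}(i,j).
\end{equation}
\end{lem}

\begin{proof}
The second identity is clear. After division by $v_{n,0}(i,j)$, the first one reads
\[
(1-y_p)(zx_j)^\epsilon=y_p^\epsilon(1-zx_j)+(zx_j-y_p),
\]
which holds for $\epsilon=0$ and for $\epsilon=1$.
\end{proof}

\subsection{Stacks of forced turns}\label{sec:stack}

Suppose that $\alpha_d=\alpha_{d+1}+1$. Let $m=m_d$, and let $p_s=(\alpha_d+s,\alpha_d+s+d)$, for $0\le s<m$, be the cells of $\lm$ on diagonal $d$. In this subsection the first row is $\alpha_d$ and the last column is $\beta_d+d$.

\begin{lem}\label{lem:stack}
If $n+\epsilon\le s$, then $V_d$ fixes $v_{n,\epsilon}(p_s)$. Moreover, for $0\le n<m$,
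\[
V_dv_{0,1}(p_0)\wedge\dots\wedge V_dv_{n,1}(p_n)=v_{0,0}(p_0)\wedge\dots\wedge v_{n,0}(p_n).
\]
\end{lem}

\begin{proof}
The highest power of $z$ in $v_{n,\epsilon}(p_s)$ is $z^{n+\epsilon+m-1-s}$. This gives the first statement.

Write $\sigma_s=x_{\alpha_d+s}$ and $\tau_s=x_{\alpha_d+s+d}$, and put
\[
\Pi_s=\prod_{l=s}^{m-1}(1-z\tau_l),\qquad G_s=v_{s,0}(p_s)=\Pi_{s+1}\prod_{l<s}(z-\sigma_l).
\]
Then $\Psi_d=\Pi_0$ and
\[
v_{s,1}(p_s)=z\tau_sG_s=G_s-\Pi_s\prod_{l<s}(z-\sigma_l).
\]
The last product is a polynomial multiple of $\Pi_s$ of degree $m$, and so is $\Psi_d$. Therefore $V_dv_{s,1}(p_s)-G_s$ lies in the space $W_s$ of polynomial multiples of $\Pi_s$ of degree less than $m$.

The space $W_s$ has dimension $s$ and contains $G_0,\dots,G_{s-1}$. These polynomials are linearly independent, since $G_l(\sigma_l)\ne0$ and $G_{l'}(\sigma_l)=0$ for $l'>l$. Hence $V_dv_{s,1}(p_s)\equiv G_s$ modulo the span of $G_0,\dots,G_{s-1}$. The second statement follows.
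\end{proof}

\subsection{Advancing by one diagonal}\label{sec:step}

A \emph{$d$-system} is an array $(i_{e,n})_{e\ge d}$ that satisfies (P1)--(P3) as far as they concern the diagonals $e\ge d$. Its \emph{weight} is the product of $w_p$ over its cells and of $y_p$ over its essential turns, both taken on the diagonals $e>d$ only. Let $\epsilon_n=1$ if the particle of level $n$ reaches diagonal $d$ by a down step and $i_{d,n}>\alpha_d+n$. Otherwise let $\epsilon_n=0$. We define
\[
\xi_d=\sum_{d\text{-systems}}(\text{weight})\bigwedge_{n=0}^{r_d-1}v^{\alpha_d,\beta_d+d}_{n,\epsilon_n}(i_{d,n},i_{d,n}+d),
\]
with the factors in increasing order of $n$. In particular, $\xi_D=1$.

\begin{prop}\label{prop:step}
Step $d$ transforms $\xi_{d+1}$ into $\xi_d$.
\end{prop}

\begin{proof}
Let $a=\alpha_{d+1}$, $b=\beta_{d+1}$, $c=b+d+1$ and $k=r_{d+1}$. Expand every factor of $\xi_{d+1}$ by \eqref{eq:move}. Each particle then makes a left step and gets flag $0$, or makes a down step and gets flag $1$. It contributes $w_p$ for the cell $p$ that it leaves. It also contributes $y_p$ exactly when $p$ is an essential turn.

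Two particles can land on the same cell only if some level $n$ steps down and level $n+1$ steps left. Such a term vanishes by \eqref{eq:collide}. In the remaining terms, the particles occupy increasing rows between $a$ and $b+1$ on diagonal $d$.

\emph{The southeast border.} Let $e=(b+1,c)$. Only the particle of level $k-1$ can be at $e$. It gets there by a down step from $b_{d+1}$, and its polynomial is then $x_c\Phi_d$. The polynomials of particles at other cells are divisible by $1-zx_c$. By \eqref{eq:rank}, there are four cases.
\begin{description}
\item[Case 1] $\beta_d=b+1$ and $r_d=k$. There is nothing to do.
\item[Case 2] $\beta_d=b+1$ and $r_d=k+1$. Since $\Phi_d=v_{k,0}(e)$, the entry of $\Phi_d$ kills the terms in which $e$ is occupied. To every other term it adds a particle of level $k$ at $e=b_d$.
\item[Case 3] $\beta_d=b$ and $r_d=k$. The map $B_d$ kills $x_c\Phi_d$ and divides the other polynomials by $1-zx_c$. So it removes the terms with a particle at $e\notin\lambda$, and it changes the last column to $c-1=\beta_d+d$.
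\item[Case 4] $\beta_d=b$ and $r_d=k-1$. The functional $\varphi_d$ equals $1$ on $x_c\Phi_d$ and vanishes on the other polynomials. So the exit keeps exactly the terms in which the last particle has left $b_{d+1}$ by a down step, and it deletes that particle. This accounts for the cell $b_{d+1}$ with the factor $w_{b_{d+1}}$ and no turn. Then $B_d$ changes the last column as in Case 3.
\end{description}

\emph{The northwest border.} If $\alpha_d=a$, a particle of level $n$ that has stepped down is in a row greater than $a+n$. So its flag agrees with $\epsilon_n$, and we have obtained $\xi_d$.

Suppose that $\alpha_d=a+1$. A particle at the cell $(a,a+d)$ of $\mu$ has level $0$ and flag $0$, so its polynomial is $\Psi_d$. The polynomials of all other particles are divisible by $1-x_a/z$. Hence $U_d$ removes the terms with a particle in $\mu$, and it changes the first row to $\alpha_d$.

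The remaining terms are indexed by the $d$-systems and have the correct weights. The flag of level $n$ differs from $\epsilon_n$ only if that particle has stepped down to $p_n$. In this case it came from row $a+n$. Then each level $l\le n$ came from row $a+l$ and has stepped down to $p_l$. So the particles with a wrong flag form a stack of levels $0,\dots,n$ at $p_0,\dots,p_n$. Every other particle, of level $l$ with flag $\epsilon$ at $p_s$, satisfies $l+\epsilon\le s$. By Lemma~\ref{lem:stack}, the map $V_d$ changes the flags of the stack to $0$ and fixes the other factors. The result is $\xi_d$.
\end{proof}

\subsection{Summing over the free endpoints}\label{sec:end}

In this subsection the first row is $\alpha_0$ and the last column is $\beta_0$.

\begin{lem}\label{lem:end}
Let $\alpha_0\le i\le\beta_0$, $p=(i,i)$ and $f=v_{n,\epsilon}(p)$.
\begin{enumerate}
\item If $n$ is even, then $E(f)=y_p^\epsilon w_p$. If $n$ is odd, then $O(f)=y_p^\epsilon w_p$.
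\item If $g=v_{n',\epsilon'}(i',i')$ with $i<i'\le\beta_0$ and $n'-n\le i'-i$, then $\omega(f,g)=E(f)O(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\hat f(\pm1)=x_i^\epsilon(\pm1)^{n+\epsilon}/(1\mp x_i)$, which gives (1). For (2), cancelling common factors yields
\[
\hat f(z)\,\hat g(1/z)=x_i^{\epsilon}x_{i'}^{\epsilon'}\,z^{\,n+\epsilon-n'-\epsilon'+i'-i+1}\,
\frac{\prod_{i<t<i'}(1-zx_t)}{\prod_{i\le s\le i'}(z-x_s)} .
\]
The exponent of $z$ is nonnegative. This function therefore has no pole at $0$ or at any $1/x_s$, and all residues in \eqref{eq:omega} vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By Proposition~\ref{prop:step}, the steps $D-1,\dots,0$ transform $1$ into $\xi_0$. The terms of $\xi_0$ are indexed by the path systems. Consider one of them, with factors $f_0,\dots,f_{r_0-1}$. By (P1), we have $n'-n\le i_{0,n'}-i_{0,n}$ for $n<n'$. So Lemma~\ref{lem:end} gives $\omega(f_n,f_{n'})=E(f_n)O(f_{n'})$.

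If $r_0$ is even, then \eqref{eq:pq} shows that
\[
\Pf_\omega(f_0\wedge\dots\wedge f_{r_0-1})=E(f_0)\,O(f_1)\,E(f_2)\,O(f_3)\cdots .
\]
If $r_0$ is odd, the exit along $E$ borders the Pfaffian with a last column $(E(f_n))_n$. Then \eqref{eq:pq}, with its last $t$ equal to $1$, gives the same product.

By Lemma~\ref{lem:end}, this product contributes $w_p$ for each cell $p$ of the system on the main diagonal, and $y_p$ for each essential turn there. Summing over all path systems gives the left-hand side of \eqref{eq:ess}. By Lemma~\ref{lem:wick}, the same sum equals $\Pf A(\lm,r)$.

For \eqref{eq:all}, count all turns in the weight, and let $\epsilon_n=1$ whenever the last step of level $n$ is a down step. The proof of Proposition~\ref{prop:step} then ends after the application of $U_d$, and the rest of the argument is unchanged.
\end{proof}

Theorem~\ref{thm:main} now follows from \eqref{eq:ess} and Proposition~\ref{prop:hilb}.

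\section{The $h$-polynomial and half-space longest chains}\label{sec:app}

The maps of Section~\ref{sec:matrix} introduce only the denominators $x_s$ and $1-x_sx_t$. By Lemma~\ref{lem:skew}, the same is true of $\omega$. We may therefore set all $x_i$ equal to $x$ in $A(\lm,r)$. Put $q=x^2$ and $|r|=\sum_dr_d$. Every path system has $|r|$ cells, so Theorems~\ref{thm:main} and \ref{thm:paths} give the following.

\begin{cor}\label{cor:h}
In the standard grading, $R(\lm,r)$ has Hilbert series $h(q)/(1-q)^{|r|}$, where
\[
h(q)=\sum_Pq^{|\ET(P)|}=(1-q)^{|r|}\,\Pf A(\lm,r)\big|_{x_i=x}.
\]
The polynomial $h(q)$, and with it the multiplicity $h(1)$, can be computed with a number of arithmetic operations that is polynomial in $\lambda_1$.
\end{cor}

\begin{proof}
Only the last statement needs an argument. All Laurent polynomials in Section~\ref{sec:matrix} have exponents between $-D$ and $D$, and there are $O(D)$ operations. For a fixed integer $x\ge2$, each value of $\omega$ requires the residues at $0$ and $1/x$ of a rational function of degree $O(D)$. So $h(x^2)$ can be evaluated with polynomially many operations. Since $\deg h\le|\lm|\le D^2$, interpolation determines $h$.
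\end{proof}

\begin{exam}
Let $\lambda=(4,3,2,1)$, $\mu=(1)$ and $r=(2,2,2,1,0)$. The ideal is generated by the $3$-minors of a symmetric $4\times4$ matrix that avoid $X_{11}$. With all $x_i=x$, the entering polynomials are $1$ and $z-x$. The only maps are $U_0$ and $V_0$, with $\Psi_0=(1-zx)^3$. They produce
\[
f_1=\frac{1-xq(3-q)z+q^2z^2}{(1-q)^3},\qquad f_2=z.
\]
From \eqref{eq:omega} we find $\omega(1,z)=(1+q+q^2)/(1-q)^5$ and $\omega(z,z^2)=3q/(1-q)^5$. The Hilbert series is therefore
\[
\omega(f_1,f_2)=\frac{1+q+q^2-3q^3}{(1-q)^8}=\frac{1+2q+3q^2}{(1-q)^7}.
\]
This agrees with the Hilbert--Burch resolution, since the ideal is generated by the maximal minors of the last three rows.
\end{exam}

Theorem~\ref{thm:main} also has a probabilistic form. Let $0<x_i<1$, and mark each cell $(i,j)\in\lm$ independently with probability $x_ix_j$. Let $G(p)$ be the largest length of a chain of marked cells bounded by $p$. This is a half-space last passage model with initial shape $\mu$. Such models were solved for empty initial shape by Baik and Rains \cite{BR}. Zhang \cite{Zha} treated general initial data for the related continuous-time exclusion process on a half-line.

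\begin{cor}\label{cor:lpp}
For every rank sequence $r$,
\[
\Pr\bigl(G(b_d)\le r_d\text{ for all }0\le d<D\bigr)=\prod_{(i,j)\in\lm}(1-x_ix_j)\cdot\Pf A(\lm,r).
\]
\end{cor}

\begin{proof}
The event says that the set $S$ of marked cells is admissible. A given set $S$ occurs with probability $\prod_{p\in\lm}(1-y_p)\prod_{p\in S}y_pw_p$. By Proposition~\ref{prop:initial}, the sum of $\prod_{p\in S}y_pw_p$ over all admissible sets is the Hilbert series of $R(\lm,r)$. The claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
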